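\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Bounds for the Index of Constant Mean Curvature 1 Surfaces in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a complete constant mean curvature 1 surface $M$ in hyperbolic 3-space, of genus $\gamma$ and finite total absolute curvature $T$, satisfies
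\[ \frac{T}{4\pi}-\Big\lceil\frac{3\gamma}{2}\Big\rceil\le \Ind(M)<\frac{T}{\pi}+1-\gamma . \]
Nothing is assumed about the ends or about the monodromy of the secondary Gauss map. We then show that, in every genus, the upper bound is optimal, including its additive constant, and that the limits of $\Ind(M)/T$ as $T\to\infty$ fill the whole interval $[1/4\pi,1/\pi]$. For this we join horospheres by small necks of either sign, determine the index of the resulting surfaces, and split their ends in two.
\end{abstract}

\section{Introduction}

Bryant \cite{By} discovered that constant mean curvature 1 (CMC-1) surfaces in $\HH^3$ can be described by holomorphic data, as minimal surfaces in $\R^3$ can. The two classes also have the same Jacobi operator. Lima and Rossman \cite{LR} proved that, for a complete CMC-1 surface $M$ with finite total curvature $T=\int_M(-K)\,dA$, the index is determined by the conformal compactification $\Sigma$ and the secondary Gauss map $G$. It is the number of eigenvalues below $2$ of the spherical cone metric that $G$ induces on $\Sigma$. In particular it is finite, as do Carmo and Silveira had shown \cite{CS}. It is then natural to ask how large and how small it can be.

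Much is known when $G$ is single-valued, since the eigenvalue problem is then the one that arises for minimal surfaces. Let $\gamma$ be the genus. Maximo and Vargas Pallete \cite{MV}, extending work of Ros \cite{R}, Chodosh and Maximo \cite{CM} and Karpukhin \cite{K}, proved the first of the inequalities
\begin{equation}\label{framed}
\frac{T}{3\pi}-\frac{2\gamma+1}{3}\le \Ind(M)\le\frac{T}{2\pi}+\gamma-1
\qquad\text{($G$ single-valued and nonconstant)},
\end{equation}
and asked whether a similar bound holds in general. The second is due to Chen, Huang and Xu \cite{CHX}. It improves an estimate of Ejiri and Micallef \cite{EM} and is sharp for minimal surfaces. For a CMC-1 surface, however, $G$ is usually multivalued, and the cone angles at the ends can be any positive numbers.

In this paper we find the optimal coefficients of $T$ in the general case. Both differ from those in \eqref{framed}. We prove (Theorem \ref{main}) that
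\begin{equation}\label{mainineq}
\frac{T}{4\pi}-\Big\lceil\frac{3\gamma}{2}\Big\rceil\le \Ind(M)<\frac{T}{\pi}+1-\gamma .
\end{equation}
For every $\gamma$ we find surfaces of arbitrarily large index for which the two sides of the second inequality are arbitrarily close. We also show that the limits of $\Ind(M)/T$ in genus $\gamma$ are exactly the numbers in $[1/4\pi,1/\pi]$ (Theorem \ref{sharp}). So both inequalities in \eqref{framed} fail in every genus once $G$ is allowed to be multivalued.

The proofs of the inequalities are short. The upper bound (section 4) comes from the Bochner formula, which gives the Lichnerowicz estimate when all cone angles are less than $2\pi$ \cite[Proposition 13]{MW}. We count the linear conditions that larger angles require. The lower bound (section 5) uses test functions built from meromorphic data and counted by Riemann--Roch, in the spirit of \cite{R,CM,K}. Our test functions solve a $\bar\partial$-equation, so no parallel frame is needed. The exceptional ones are Jacobi fields of the kind studied by Montiel and Ros \cite{MR} and by Karpukhin and Zhu \cite{KZ}. In genus zero the lower bound in \eqref{mainineq} also follows from the eigenvalue inequality of Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}.

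Most of the work lies in the optimality. Pacard and Pimentel \cite{PP} and Traizet \cite{T} constructed CMC-1 surfaces by joining tangent horospheres with small necks. In section 6 we carry out Traizet's method of opening nodes with spinors, in a setting where each neck may be given either sign. In section 7 we show that a positive neck contributes $1$ to the index and a negative neck contributes $3$. In section 8 we replace an end by two ends, which raises the index by $2$ at almost no cost in total curvature.

One constant is left undetermined. We do not know whether the term $\lceil3\gamma/2\rceil$ in \eqref{mainineq} can be dropped when $\gamma\ge1$. The examples of section 7 show that it cannot be replaced by a negative number.

\section{Index and total curvature}

From now on $M$ is a connected complete CMC-1 surface immersed in $\HH^3$, with $0<T<\infty$. This excludes the horosphere, for which \eqref{mainineq} is trivial. The following facts are from \cite{By,UY1}; see also \cite[sections 2 and 3]{RUY}.

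Conformally $M=\Sigma\setminus\{p_1,\dots,p_n\}$, with $\Sigma$ compact of genus $\gamma$, and the Hopf differential $Q$ is meromorphic on $\Sigma$. As in \cite{LR}, we write $g$ for the hyperbolic Gauss map and $G$ for the secondary one. With $S$ denoting the Schwarzian derivative,
\begin{equation}\label{basic}
d\bar s^2:=-K\,ds^2=\frac{4|dG|^2}{(1+|G|^2)^2},\qquad ds^2\,d\bar s^2=4|Q|^2,\qquad S(G)-S(g)=2Q .
\end{equation}
Let $\mathcal S\subset\Sigma$ be the finite set of ends and umbilic points, and write $d\bar s^2=\rho|dz|^2$. Away from $\mathcal S$ we have $(\log\rho)_{z\bar z}=-\rho/2$. At each $p\in\mathcal S$ there are a number $\beta=\beta_p>0$ and a centered coordinate in which
\begin{equation}\label{cone}
\rho=\frac{4\beta^2|z|^{2\beta-2}}{(1+|z|^{2\beta})^2}.
\end{equation}
At an umbilic point $\beta_p=1+\ord_pQ$. At an end we call $\mu_j=\beta_{p_j}$ the \emph{exponent}. Put
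\[ \theta_j=\mu_j-2-\ord_{p_j}Q,\qquad \Theta=\sum_{j=1}^n\lceil\theta_j\rceil,\qquad
\iota=\sum_{j=1}^n\max(0,-2-\ord_{p_j}Q). \]
The end $p_j$ is intrinsically asymptotic to a cone of angle $2\pi\theta_j$, and $\theta_j>0$ by \cite[Proposition 4.1]{UY1}. Since also $\mu_j>0$, we have $\iota\le\Theta-n$. All ends are regular if and only if $\iota=0$. From $\deg Q=4\gamma-4$ and the Gauss--Bonnet formula,
\begin{gather}
\sum_{p\in\mathcal S}(\lceil\beta_p\rceil-1)=4\gamma-4+n+\Theta,\qquad
\sum_{p\in\mathcal S}(\lfloor\beta_p\rfloor-1)=4\gamma-4+n+\sum_j\lfloor\theta_j\rfloor,\label{count}\\
\frac{T}{2\pi}=2\gamma-2+n+\sum_j\theta_j.\label{GB}
\end{gather}

The second variation is
\[ I(f)=\int_M(|\nabla f|^2+2K|f|^2)\,dA=\int_\Sigma(|\bar\nabla f|^2-2|f|^2)\,d\bar A, \]
and $\Ind(M)$ is its index on $C_0^\infty(M)$. The volume constraint does not change this number \cite{BB}. Neither does using complex functions and complex dimensions. We need the following result, in which $\bar\triangle\ge0$ is the Laplacian of $d\bar s^2$.

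\begin{lemma}[{\cite[sections 4 and 5]{LR}}]\label{LRlemma}
The Sobolev space $H^1(\Sigma)$ is compactly contained in $L^2(d\bar A)$. The number $\Ind(M)$ equals the index of $I$ on $H^1(\Sigma)$, that is, the number of eigenvalues of $\bar\triangle$ less than $2$.
\end{lemma}

\section{The Weierstrass representation}

For the examples we use Bryant's representation in spinor form (compare \cite{BPS}). For $a,b\in\C^2$ let $[a,b]=\det(a,b)$, and let $A(a)$ be the nilpotent endomorphism $x\mapsto[a,x]a$.

Let $s=(s_1,s_2)\sqrt{dz}$ be a pair of meromorphic spinors on $\Sigma$, with simple poles and no common zero, and let $M$ be the complement of the poles. Solve
\begin{equation}\label{ode}
F'=A(s)F,\qquad F\in SL(2,\C),
\end{equation}
and put $\psi=F^{-1}s$. Then $FF^*$ is a CMC-1 immersion of the universal cover of $M$ into the Hermitian model of $\HH^3$. Up to rotations of the sphere,
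\begin{equation}\label{spin}
g=\frac{s_2}{s_1},\qquad G=\frac{\psi_2}{\psi_1},\qquad Q=[s,s']\,dz^2=[\psi,\psi']\,dz^2,\qquad
\rho=\frac{4|[s,s']|^2}{|\psi|^4}.
\end{equation}
The immersion is well defined on $M$ exactly when the monodromy of $F$ lies in $SU(2)$, or equivalently when the monodromy of $G$ consists of rotations.

Suppose this holds, and suppose that $s=(a/w+b+O(w))\sqrt{dw}$ at a pole, with $[a,b]\neq0$. Then $g$ is unbranched there and $Q=([a,b]w^{-2}+\cdots)\,dw^2$. Write $[a,b]=(1-\mu^2)/4$, and assume that $\mu$ is not an integer. The local monodromy of $F$ has eigenvalues $-e^{\pm\pi i\mu}$, so $\mu$ is real, and we take it positive. In a unitary eigenbasis the components of $\psi$ are $w^{(-1\pm\mu)/2}$ times nonvanishing holomorphic functions. By \eqref{basic} the pole is a complete regular end of finite total curvature, with exponent $\mu$ and $\theta=\mu$. Such an end is embedded \cite{UY1}.

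\section{Showing that few eigenvalues lie below 2}

\begin{theorem}\label{upper}
$\Ind(M)\le 3\gamma-3+n+\Theta$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the space of smooth $(1,0)$-forms $\alpha=a\,dz$ on $\Sigma$ that are holomorphic near $\mathcal S$. On $\mathcal C$ consider the Hermitian form
\[ q(\alpha)=\int_\Sigma\Big(\frac{|a_{\bar z}|^2}{\rho}-\frac{|a|^2}{2}\Big)dx\,dy . \]
We bound its index from both sides.

The function $b=\rho(a/\rho)_z$ satisfies $b_{\bar z}=\rho\big((a_{\bar z}/\rho)_z+a/2\big)$. So if $\alpha$ vanishes near $\mathcal S$, two integrations by parts give
\[ q(\alpha)=\int_\Sigma\frac{|b|^2}{\rho}\,dx\,dy\ge0 . \]
Now suppose only that $\alpha$ vanishes to order at least $\lceil\beta_p\rceil-1$ at each $p\in\mathcal S$. Then $|a|^2/\rho$ is bounded, by \eqref{cone}. Take cutoff functions $\chi$ that vanish near $\mathcal S$, equal $1$ outside shrinking neighborhoods of $\mathcal S$, and have Dirichlet energy tending to $0$. Then $q(\chi\alpha)\to q(\alpha)$, so again $q(\alpha)\ge0$. By \eqref{count}, the index of $q$ is at most $4\gamma-4+n+\Theta$.

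Next let $u$ be smooth on $\Sigma$ and harmonic near $\mathcal S$, and let $\omega=h\,dz$ be a holomorphic 1-form. Since $\partial u$ and $\omega$ are orthogonal,
\begin{equation}\label{hodge}
q(\partial u+\omega)=\frac1{16}\int_\Sigma\big(|\bar\triangle u|^2-2|\bar\nabla u|^2\big)d\bar A-\frac12\int_\Sigma|h|^2dx\,dy .
\end{equation}
By Lemma \ref{LRlemma} there are $\Ind(M)-1$ orthonormal eigenfunctions $f_k$ with eigenvalues $\lambda_k\in(0,2)$. The first integral in \eqref{hodge} is negative definite on their span. Approximate $\lambda_kf_k$ in $L^2(d\bar A)$ by a smooth function $\phi_k$ of mean zero that vanishes near $\mathcal S$, and solve $\bar\triangle u_k=\phi_k$. Then $u_k$ is smooth on $\Sigma$ and harmonic near $\mathcal S$. Since the spectrum is discrete, $\bar\nabla u_k$ is close to $\bar\nabla f_k$ in $L^2$. For good enough approximations, \eqref{hodge} is therefore negative definite on the pairs $(u,\omega)$ with $u$ in the span of the $u_k$. Hence
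\[ \Ind(M)-1+\gamma\le4\gamma-4+n+\Theta. \qedhere \]
\end{proof}

\section{Lower bounds for Ind($M$)}

For a meromorphic vector field $v\,\partial_z$ on $\Sigma$ with poles in $\mathcal S$, put $Dv=(\rho v)_z/\rho$. This is a function on $\Sigma\setminus\mathcal S$, and $(Dv)_{\bar z}=-\rho v/2$. In the coordinate \eqref{cone},
\begin{equation}\label{div}
D(z^{k+1})=z^k\Big(k+\beta-\frac{2\beta|z|^{2\beta}}{1+|z|^{2\beta}}\Big).
\end{equation}
So $Dv$ is bounded near $p$ if and only if $v$ is the sum of a field vanishing at $p$ and, when $\beta$ is an integer, a multiple of $z^{1-\beta}$. Let $V$ be the space of those fields that have $Dv$ bounded and vanish at every end.

\begin{lemma}\label{lowV}
$\Ind(M)\ge\Theta-\dim V$.
\end{lemma}

\begin{proof}
Consider the fields $v$ for which $\rho|v|^2$ is bounded, that is, $\ord_pv\ge1-\lfloor\beta_p\rfloor$ for all $p\in\mathcal S$. By Riemann--Roch they form a space of dimension at least $3-3\gamma+\sum(\lfloor\beta_p\rfloor-1)$. The $(0,1)$-form $\rho v\,d\bar z$ is $O(|z|^{\beta-1})$, so it lies in $L^r$ for some $r>2$. After $\gamma$ linear conditions on $v$, the equation
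\[ f_{\bar z}=-\rho v/2 \]
therefore has a continuous solution $f\in H^1(\Sigma)$, unique up to a constant. By \eqref{count}, the pairs $(v,f)$ form a space $\mathcal F$ of dimension at least $n+\sum\lfloor\theta_j\rfloor=\Theta+n_0$. Here $n_0$ is the number of ends with integer exponent.

For such a pair let $E=\int|\bar\nabla f|^2d\bar A=4\int|f_{\bar z}|^2dx\,dy=\int\rho^2|v|^2dx\,dy$. If $h$ is either $f$ or $Dv$, then
\[ \int_\Sigma (Dv)\,\bar h\,d\bar A=\int_\Sigma(\rho v)_z\,\bar h\,dx\,dy=-\int_\Sigma\rho v\,\overline{h_{\bar z}}\,dx\,dy=\frac E2 . \]
There is no boundary term at $\mathcal S$, because $\sqrt\rho\,|v|$ is bounded and $|z|\sqrt\rho\,|h|\to0$. For $h=Dv$ this limit follows from \eqref{div}, since only terms with $k+\beta\ge0$ occur. Expanding the square, we obtain
\[ I(f)=E-2\int_\Sigma|f|^2d\bar A=-2\int_\Sigma|f-Dv|^2d\bar A . \]
So $I$ is negative definite on a complement in $\mathcal F$ of the subspace $\{f=Dv\}$. On that subspace $Dv$ is bounded, and $n_0$ linear conditions put $v$ in $V$. Its dimension is thus at most $n_0+\dim V$.
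\end{proof}

\begin{lemma}\label{dimV}
$2\dim V\le\gamma+2+\max(\iota,1)$.
\end{lemma}

\begin{proof}
For $v_1,v_2\in V$ consider the 1-form $(v_1v_2'-v_2v_1')Q$. At an umbilic point the first factor is $O(z^{1-\beta})$ and $Q$ vanishes to order $\beta-1$. At an end the first factor is $O(z^2)$. So the poles of the 1-form are bounded by a fixed effective divisor of degree $\iota$. This gives a linear map from $\Lambda^2V$ to a space of dimension $\gamma-1+\max(\iota,1)$.

Let $r=\dim V$; we may assume $r\ge2$. Independent fields have nonzero Wronskian, so the projectivized kernel of this map misses the Grassmannian of planes in $V$. That Grassmannian has dimension $2r-4$. Hence the kernel has codimension at least $2r-3$, and $2r-3\le\gamma-1+\max(\iota,1)$.
\end{proof}

\begin{theorem}\label{main}
Every complete CMC-1 surface $M$ in $\HH^3$ of genus $\gamma$ with $0<T<\infty$ satisfies
\begin{equation}\label{fine}
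\Theta-\Big\lfloor\frac{\gamma+2+\max(\iota,1)}{2}\Big\rfloor\le\Ind(M)\le\Theta+3\gamma-3+n,
\end{equation}
and consequently
\[ \frac{T}{4\pi}-\Big\lceil\frac{3\gamma}{2}\Big\rceil\le \Ind(M)<\frac{T}{\pi}+1-\gamma . \]
\end{theorem}

\begin{proof}
Theorem \ref{upper} and Lemmas \ref{lowV} and \ref{dimV} give \eqref{fine}. Since $1+\lceil\theta_j\rceil<2(1+\theta_j)$, equation \eqref{GB} gives $n+\Theta<T/\pi-4\gamma+4$. This proves the upper bound.

Equation \eqref{GB} also gives $T/4\pi\le\gamma-1+(n+\Theta)/2$. If $\Theta>n$, then $\max(\iota,1)\le\Theta-n$, and so
\[ \Ind(M)\ge\frac{n+\Theta-\gamma-2}{2}\ge\frac{T}{4\pi}-\frac{3\gamma}{2}. \]
If $\Theta=n$, then $\iota=0$, and $\Ind(M)\ge n-1-\lceil\gamma/2\rceil\ge T/4\pi-\lceil3\gamma/2\rceil$.
\end{proof}

\begin{remark}
If all ends are regular, \eqref{fine} and \eqref{GB} give $|\Ind(M)-T/2\pi|<n+5\gamma/2$. For a catenoid cousin of exponent $\mu$, both sides of \eqref{fine} equal $2\lceil\mu\rceil-1$, the value found in \cite[section 6]{LR}.
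\end{remark}

\section{Examples made from horospheres}

Fix $\gamma\ge0$ and $n\ge\gamma+2$. Let $\Gamma$ be the graph with vertices $1,\dots,n$ and with edges $\{i,i+1\}$ for $i<n$ and $\{i,i+2\}$ for $i\le\gamma$. It has
\[ m=n+\gamma-1 \]
edges. Give each edge a real weight $b_e\neq0$, in such a way that $B_i=\sum_{e\ni i}b_e\ne0$ for every $i$. We will place a horosphere at each vertex and a neck on each edge.

{\bf The data.} We use complex parameters $\lambda=(\xi_i,z_{ie},\omega_e)$, with one $z_{ie}$ for each $i\in e$. For $e=\{i,j\}$ with $i<j$, put $d_e=\xi_j-\xi_i$. The parameters vary near the following point $\lambda_0$. The $\xi_i$ are the successive vertices of a strip of unit equilateral triangles, so that $|d_e|=1$, and
\begin{equation}\label{base}
z_{ie}=1/d_e,\qquad z_{je}=-1/d_e,\qquad \omega_ed_e=-b_e/2 .
\end{equation}
Put $a_i=(1,\xi_i)\in\C^2$, so that $[a_i,a_j]=d_e$.

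Fix a small $r>0$. Let $\tau>0$ be much smaller, and put $t_e=\tau\omega_e$. Take $n$ copies of $\C\cup\{\infty\}$. For each edge let $u=z-z_{ie}$ on the $i$th copy and $v=z-z_{je}$ on the $j$th. Remove the discs $|u|\le|t_e|^2/r$ and $|v|\le|t_e|^2/r$, and identify what remains of $|u|<r$ and $|v|<r$ by
\[ uv=-t_e^2,\qquad \sqrt{dv}=(t_e/u)\sqrt{du}. \]
We call this annulus the \emph{neck} $e$. The result is a compact Riemann surface $\Sigma$ of genus $\gamma$ with a spin structure. Let $p_i$ be the point $\infty$ of the $i$th copy.

\begin{lemma}\label{spinor}
For small $\tau$ there is a unique pair of spinors $s$, holomorphic away from the $p_i$, with $s/\sqrt{dz}\to a_i$ at $p_i$. It has no zeros. On the $i$th plane, outside the necks,
\begin{equation}\label{expand}
s=\Big(a_i+\sum_{e=\{i,j\}}\frac{\pm t_ea_j}{z-z_{ie}}+O(\tau^2)\Big)\sqrt{dz},\qquad
Q=\Big(-\sum_{e\ni i}\frac{t_ed_e}{(z-z_{ie})^2}+\frac{O(\tau^2)}{1+|z|^2}\Big)dz^2,
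\end{equation}
where the sign is that of $j-i$.
\end{lemma}

\begin{proof}
On the $i$th plane write $s/\sqrt{dz}=a_i+\sum_{e\ni i}f^-_{ie}$, where $f^-_{ie}$ is the negative part of the Laurent series on the neck $e$. The nonnegative part is then
\[ f^+_{ie}=a_i+\sum_{e'\ni i,\ e'\ne e}f^-_{ie'} . \]
The gluing rule says that
\[ f^-_{ie}(u)=\frac{t_e}{u}f^+_{je}(-t_e^2/u),\qquad f^-_{je}(v)=-\frac{t_e}{v}f^+_{ie}(-t_e^2/v). \]
Substituting, we get a linear system for the $f^+_{ie}$ in the space of bounded holomorphic functions on the disc of radius $r$. Its operator is the identity plus $O(\tau)$. So it has a unique solution, which is holomorphic in $(\lambda,\tau)$, also at $\tau=0$. We have $f^+_{ie}=a_i+O(\tau)$, and \eqref{expand} follows. On a neck,
\begin{equation}\label{neck}
s=\Big(f^+_{ie}(u)+\frac{t_e}{u}f^+_{je}(v)\Big)\sqrt{du},
\end{equation}
which does not vanish because $a_i$ and $a_j$ are independent.
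\end{proof}

{\bf The period problem.} On the $i$th plane let $F_i$ be the solution of \eqref{ode} with $F_i(0)=\left(\begin{smallmatrix}1&0\\ \xi_i&1\end{smallmatrix}\right)$. As $\tau\to0$ it converges to
\[ F_i^0(z)=\begin{pmatrix}1&0\\ \xi_i&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}, \]
which describes a horosphere. We reach each neck from $z=0$ along a straight segment. For $e=\{i,j\}$ with $i<j$, continuation around $|u|=r$ changes $F_i$ to $F_iM_e$. Continuation of $F_j$ through the neck, along two radial segments and an arc of $|u|=|t_e|$, gives $F_iN_e$. If all the matrices $M_e$ and $N_e$ are unitary, the maps $F_iF_i^*$ define a single immersion of $\Sigma\setminus\{p_i\}$. We write these $6m$ real conditions as
\begin{equation}\label{period}
\text{the anti-Hermitian part of }\frac{\log M_e}{2\pi i\tau}\text{ is }0,\qquad N_e^*N_e=\mathrm{id}\ \text{ in }\HH^3 .
\end{equation}

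\begin{proposition}\label{exist}
For all small $\tau$, the equations \eqref{period} have a solution $\lambda_\tau$ at which their differential is surjective, and $\lambda_\tau\to\lambda_0$ as $\tau\to0$. This solution defines a complete CMC-1 surface $M_\tau$ of genus $\gamma$ with $n$ embedded ends, for which
\[ \theta_i=\mu_i=1-\tau B_i+o(\tau),\qquad T(M_\tau)\to4\pi m . \]
\end{proposition}

\begin{proof}
We have $F_i^0(z)^{-1}a_i=(1,0)$ and $F_i^0(z)^{-1}a_j=(1-zd_e,d_e)$. Variation of constants in \eqref{ode}, together with \eqref{expand} and the residue theorem, gives
\begin{equation}\label{Mlimit}
\frac{\log M_e}{2\pi i\tau}\longrightarrow\omega_e\begin{pmatrix}-d_e&2(1-z_{ie}d_e)\\0&d_e\end{pmatrix}.
\end{equation}
By \eqref{neck}, the coefficient of \eqref{ode} on the neck is the 1-form
\[ A(f^+_{ie})\,du+A(f^+_{je})\,dv+O(\tau)\,du/u . \]
The last term has total mass $O(\tau|\log\tau|)$ along our path. Therefore
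\[ N_e\longrightarrow F_i^0(z_{ie})^{-1}F_j^0(z_{je})=
\begin{pmatrix}1-z_{ie}d_e&z_{je}(1-z_{ie}d_e)-z_{ie}\\ d_e&1+z_{je}d_e\end{pmatrix}. \]
These are uniform limits of holomorphic functions of $\lambda$, so they hold in $C^1$.

The limiting equations are satisfied at $\lambda_0$. To first order there they are equivalent to
\[ \operatorname{Im}(\omega_ed_e)=0,\qquad z_{ie}d_e=1,\qquad z_{je}d_e=-1,\qquad |d_e|=1 . \]
Each vertex has at most two earlier neighbors, and when it has two they lie in independent directions. So the functions $|d_e|$ of $\xi$ have independent differentials. The other three equations are controlled by $\omega_e$, $z_{ie}$ and $z_{je}$. Thus the limiting differential is surjective, and the inverse function theorem gives $\lambda_\tau$.

By \eqref{expand} and \eqref{base}, $Q$ has a double pole at $p_i$ with coefficient $\tau B_i/2+o(\tau)$. The remaining statements follow from section 3 and \eqref{GB}.
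\end{proof}

\section{The index of the examples}

For $\nu,L>0$ let $Z(\nu,L)$ be the cylinder $\{|x|\le L,\ y\in\R/2\pi\nu\mathbb Z\}$ with the metric $\sech^2x\,(dx^2+dy^2)$. It is a zone in the sphere with two cone points of angle $2\pi\nu$. On the $k$th Fourier mode in $y$, the form $I$ is a positive multiple of
\[ I_\kappa(f)=\int_{-L}^L\big(|f'|^2+(\kappa^2-2\sech^2x)|f|^2\big)\,dx,\qquad\kappa=|k|/\nu . \]
Below, $c$ and $C$ denote positive constants independent of $\tau$.

\begin{lemma}\label{shape}
In the metric $d\bar s^2$ of $M_\tau$, each neck contains an essential annulus $Z_e$ isometric to $Z(\nu_e,L)$, where $\nu_e=1-\tau b_e+o(\tau)$ and $e^{-L}$ is a fixed multiple of $\tau$. The complement of the $Z_e$ consists of domains $R_i\subset\C\cup\{\infty\}$, which stay in a precompact family of smooth domains. On $\partial R_i$ the measure $|dy|$ is comparable to $|dz|$, and on $R_i$
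\begin{equation}\label{small}
\rho\le C\tau^2(1+|z|)^{-7/2}.
\end{equation}
\end{lemma}

\begin{proof}
At $\lambda_0$ the limit \eqref{Mlimit} is $\operatorname{diag}(b_e/2,-b_e/2)$. So we can make $M_e$ diagonal by multiplying $F_i$ on the right by a unitary matrix $\mathrm{id}+o(1)$. Then $G=\psi_2/\psi_1$ is multiplied by $e^{2\pi i(1-\nu_e)}$ around the neck, with $\nu_e$ as stated.

Consider the half $|t_e|\le|u|\le r$ of the neck. There $F_i=F_i^0+o(1)$. Also the derivatives of $f^+_{ie}$ and $f^+_{je}$ are $O(\tau)$, with a constant independent of $r$. Hence \eqref{neck} and \eqref{spin} give
\begin{equation}\label{Gprime}
\psi=\Big(1,\frac{t_ed_e}{u}\Big)+o(1),\qquad
G'=\frac{[s,s']}{\psi_1^2}=-\frac{t_ed_e}{u^2}\big(1+O(r^2)+o(1)\big).
\end{equation}
On the circle $|u|=r$, the function $\psi_1$ is constant up to $O(\tau)$, and by \eqref{expand} the form $[s,s']\,du$ is exact up to $O(\tau^2)$. So
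\[ (e^{2\pi i(1-\nu_e)}-1)\,G=\oint G'\,du=O(\tau^2), \]
and $|G|\le C_0\tau$ on this circle for some constant $C_0$. Integrating \eqref{Gprime} radially gives $|G|\ge c\tau/|u|-C\tau$ on the half neck. The same statements hold for $1/G$ and $v$ on the other half.

Put $e^{-L}=2C_0\tau$, and let $Z_e$ be the component of $\{e^{-L}\le|G|\le e^L\}$ that contains the circle $|u|=|t_e|$. It is compact in the neck, and $\log|G|$ has no critical point on it. By \eqref{Gprime}, $\arg G$ changes by $-2\pi+o(1)$ around that circle, hence by exactly $-2\pi\nu_e$. So $x+iy=\log G$ identifies $Z_e$ with $Z(\nu_e,L)$. The boundary curve $|G/\tau|=2C_0$ lies in $c\le|u|\le r-c$. On a fixed neighborhood of this set $G/\tau$ is bounded and $|G'/\tau|$ is bounded below. This gives the statements about $R_i$ and its boundary.

On bounded parts of $R_i$ we have $|\psi|\to1$ and $Q=O(\tau)$, which gives \eqref{small} there. The monodromy of $F_i$ around $|z|=2$ is the product of those around the necks, so it equals $\mathrm{id}+\pi i\tau\operatorname{diag}(B_i,-B_i)+o(\tau)$. Diagonalize it as before. By section 3, $z^{(1-\mu_i)/2}\psi_1$ is then single-valued and holomorphic on $2\le|z|\le\infty$. It tends to $1$ on $|z|=2$, and hence everywhere in this disc. Thus $|\psi|\ge c|z|^{(\mu_i-1)/2}$ there, and \eqref{small} follows from \eqref{spin} and \eqref{expand}.
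\end{proof}

\begin{theorem}\label{exact}
Let $m_-$ be the number of edges with $b_e<0$, and let $\tau$ be small. If $\gamma\ge1$, then
\[ \Ind(M_\tau)=m+2m_- . \]
If $\gamma=0$, the index is $m+2m_-$ or $m+2m_-+1$.
\end{theorem}

\begin{proof}
The Euler equation of $I_\kappa$ has the even solution
\[ \phi_\kappa=\kappa\cosh\kappa x-\tanh x\,\sinh\kappa x\quad(\kappa>0),\qquad \phi_0=1-x\tanh x . \]
For $\kappa=0$ it also has the solution $\tanh x$.

The function $\phi_0$ has two zeros in $(-L,L)$, so each $Z_e$ supports a function of $x$ on which $I$ is negative. If $b_e<0$ and $\kappa=1/\nu_e$, then $\kappa\le1-c\tau$, and
\[ \phi_\kappa(L)/\cosh\kappa L=\kappa-1+O(\tau^{2\kappa})<0 . \]
So $\phi_\kappa$ also has two zeros in $(-L,L)$, and the modes $k=\pm1$ give two more negative directions supported in $Z_e$. Thus $\Ind(M_\tau)\ge m+2m_-$.

For the reverse inequality we use the following three facts, in which no boundary condition is imposed at $\pm L$.
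\begin{enumerate}
\item[(a)] If $\kappa\ge1+c\tau$, then $I_\kappa\ge0$.
\item[(b)] If $f(0)=0$, then $I_\kappa(f)\ge0$ for all $\kappa$.
\item[(c)] If $f$ is even and $f(L)=f(0)\phi_0(L)$, then $I_0(f)\ge2|f(L)|^2/L$.
\end{enumerate}
On an interval where a solution $\phi$ of the Euler equation has no zero, the integral defining $I_\kappa(f)$ equals $\int\phi^2|(f/\phi)'|^2$ plus the boundary term $\big[|f|^2\phi'/\phi\big]$. For (a) it suffices to take $\kappa=1+c\tau$. Then $\phi_\kappa>0$ and $\phi_\kappa'(L)/\cosh\kappa L=\kappa(\kappa-1)+O(\tau^2)>0$. For (b) it suffices to take $\kappa=0$, and we use $\phi=\tanh x$ on each half of the interval. In (c), the function $f-f(0)\phi_0$ vanishes at $0$ and at $\pm L$. So it is $I_0$-orthogonal to $\phi_0$, and (b) gives
\[ I_0(f)\ge I_0(f(0)\phi_0)=2|f(L)|^2\phi_0'(L)/\phi_0(L)\ge2|f(L)|^2/L . \]

Now let $f\in H^1(\Sigma)$. On each $Z_e$ require the even part of the zero mode of $f$ to satisfy the condition in (c). If $b_e<0$, require also that the modes $k=\pm1$ vanish at $x=0$. These are $m+2m_-$ linear conditions. Let $f_{ie}$ and $f_{je}$ be the means of $f$ over the two boundary circles of $Z_e$. By (a), (b) and (c), the contribution of $Z_e$ to $I(f)$ is at least $c|f_{ie}+f_{je}|^2/L$.

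Let $f_i$ be the mean of $f$ on $R_i$ for the round metric, and let $E_i$ be the Dirichlet energy of $f$ on $R_i$. Lemma \ref{shape} and the trace, Poincar\'e and Sobolev inequalities give
\[ |f_{ie}-f_i|^2\le CE_i,\qquad\int_{R_i}|f|^2d\bar A\le C\tau^2(|f_i|^2+E_i). \]
Here we used that, by \eqref{small}, the density of $d\bar A$ with respect to the round metric has $L^2$ norm $O(\tau^2)$. Since $L\to\infty$, the terms $E_i$ can be absorbed, and for small $\tau$
\[ I(f)\ge\frac cL\sum_{e=\{i,j\}}|f_i+f_j|^2-C\tau^2\sum_i|f_i|^2 . \]
If $\gamma\ge1$, the connected graph $\Gamma$ contains a triangle, so the first sum is positive definite in $(f_1,\dots,f_n)$. If $\gamma=0$, it becomes so after the extra condition $f_1=0$. As $L\tau^2\to0$, we conclude that $I(f)\ge0$.
\end{proof}

\begin{corollary}\label{seed}
For every $\gamma\ge0$ and every even $n\ge\gamma+2$, the weights can be chosen so that, for small $\tau$, all $\mu_i<1$ and $\Ind(M_\tau)=3\gamma-3+2n$.
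\end{corollary}

\begin{proof}
Give the edges $\{1,2\},\{3,4\},\dots$ weight $4$, and all other edges weight $-1$. Each vertex meets at most four edges, so all $B_i>0$ and $\Theta=n$. Also $m+2m_-=3m-n=3\gamma-3+2n$. Now apply Theorems \ref{exact} and \ref{upper}.
\end{proof}

\section{Deformations that split an end}

\begin{proposition}\label{split}
Fix a surface $M_\tau$ from Proposition \ref{exist}, and a set $J$ of its ends with $1/2<\mu_i<1$. There is a sequence of complete CMC-1 surfaces $M^{(l)}$ of genus $\gamma$, with $n+|J|$ embedded ends, such that the following hold.
\begin{itemize}
\item Each end $i\in J$ is replaced by two ends whose exponents tend to $(1-\mu_i)/2$. The other exponents tend to those of $M_\tau$. At every end, $\theta$ equals the exponent.
\item $\Ind(M^{(l)})\ge\Ind(M_\tau)+2|J|$.
\end{itemize}
\end{proposition}

\begin{proof}
We treat all $i\in J$ at once, each with its own parameters $x,x',\eps$, and we omit the subscript $i$ where possible.

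{\em Step 1: the data.} Let $\lambda$ vary near $\lambda_\tau$, and put $w=1/z$ near $p_i$. In a unimodular basis of $\C^2$ that depends holomorphically on $\lambda$,
\[ s=\big(1/w+O(1),\ y+O(w)\big)\sqrt{dw}, \]
where $y=(1-\mu_i^2)/4\ne0$ at $\lambda_\tau$. Add to the principal part of $s$ the term
\[ \Big(\frac{x}{w-\eps}-\frac xw,\ \frac{x'\eps}{w-\eps}\Big)\sqrt{dw}. \]
This changes only the inhomogeneous term of the linear system in Lemma \ref{spinor}. So we get a pair of spinors that is holomorphic in all parameters, and is the original pair when all $\eps_i$ vanish.

Put $w=\eps\zeta$ and multiply $s$ by $\operatorname{diag}(\eps^{1/2},\eps^{-1/2})$, which affects neither $Q$ nor $S(G)$. The result extends holomorphically to $\eps_i=0$. When all $\eps_i$ vanish it equals
\begin{equation}\label{inner}
\Big(\frac{1-x}{\zeta}+\frac{x}{\zeta-1},\ y+\frac{x'}{\zeta-1}\Big)\sqrt{d\zeta}.
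\end{equation}
The Hopf differential of \eqref{inner} has double poles at $0$, $1$ and $\infty$, with coefficients
\[ c_0=(1-x)(y-x'),\qquad c_1=xy-x'(1-x),\qquad c_\infty=y . \]
Since $c_0-c_1=(1-2x)y$, any common value of $c_0$ and $c_1$ is attained at a point with $x=1/2$, and the map $(x,x')\mapsto(c_0,c_1)$ is locally invertible there.

For general parameters, let $c_0$ and $c_1$ still denote the coefficients of $Q$ at $\zeta=0$ and $\zeta=1$. Fix a small $\varrho>0$. Define $\nu_\infty$ near $\mu_i$ by requiring that the monodromy of \eqref{ode} around $|w|=\varrho$ have trace $-2\cos\pi\nu_\infty$. Introduce one more real parameter $\delta$, common to all $i\in J$. We impose \eqref{period} together with
\begin{equation}\label{legs}
c_0=c_1=\frac{1-\nu_0^2}{4},\qquad\text{where }\ \nu_0=\nu_1=\frac{1-\nu_\infty+\delta}{2}.
\end{equation}
At $\eps=0$ the equations \eqref{period} do not involve $x$ or $x'$, and their differential in $\lambda$ is surjective. So the implicit function theorem gives a solution of \eqref{period} and \eqref{legs} that is smooth in $(\eps,\delta)\in\R^J\times\R$ near $0$. For this solution the monodromy outside the discs $|w|<\varrho$ is unitary. Hence $\nu_0,\nu_1,\nu_\infty$ are real, and their sum is $1+\delta$.

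At $(\eps,\delta)=0$, Lemma \ref{flat} shows that the Hopf differential of \eqref{inner} has simple zeros. So \eqref{inner} has no zero, and its map $g$ has degree two and is branched at the zeros of $Q$. Consider the connecting annulus $\eps/\varrho\le|w|\le\varrho$, taking first $\varrho$ and then $(\eps,\delta)$ small. The holomorphic function $w^2Q/dw^2$ is close to $y$ on both boundary circles, and hence on the whole annulus. In particular it has no zero there. So $w^2S(G)/dw^2$ is holomorphic on the annulus, and for the same reason it is close to $(1-\mu_i^2)/2$. We also see that the new pair $s$ has no zero anywhere.

{\em Step 2: the inner monodromy.} Let $P=\{|\zeta|\le1/\varrho\}\setminus\{0,1\}$. The monodromy on $P$ is generated by three matrices with product $\mathrm{id}$ and traces $-2\cos\pi\nu_k$, $k=0,1,\infty$. By Lemma \ref{triangle}, it is reducible for $\delta=0$. For small $\delta>0$ it is irreducible and conjugate into $SU(2)$.

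Use the local coordinates $\zeta$, $\zeta-1$ and $1/\zeta$ at $k=0,1,\infty$. Let $G_k$ be the solution of $S(G_k)=S(g)+2Q$ that is multiplied by $e^{2\pi i\nu_k}$ along the circle of radius $\varrho$ in this coordinate, and that equals $1$ at a chosen point of the circle. It depends continuously on $(\eps,\delta)$. For $\delta>0$ there is a unique $\Lambda_k>0$ such that the monodromy of $\Lambda_kG_k$ on $P$ consists of rotations. The number $\Lambda_k$ is continuous in $\eps$, also where some $\eps_i$ vanish. The three maps $\Lambda_kG_k$ induce the same metric.

We claim that, if $\eps^+>0$ is small, then
\begin{equation}\label{blow}
\Lambda_k\to\infty\quad\text{as }\delta\downarrow0,\text{ uniformly for }\eps\in[0,\eps^+]^J .
\end{equation}
At $(\eps,\delta)=0$, the function $1/G_k$ is an affine function of the map $\hat G$ in Lemma \ref{flat}. So the monodromy group of $G_k$ does not fix the value $\infty$. By continuity this stays true for $\delta=0$ and $\eps\in[0,\eps^+]^J$.

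For $\delta>0$ the group fixes the point of height $1/\Lambda_k$ on the geodesic from $0$ to $\infty$ in the upper half-space. If \eqref{blow} failed, then for $\delta=0$ and some $\eps\in[0,\eps^+]^J$ the group would fix either $\infty$ or an interior point of this geodesic. The first case has been excluded. In the second case the group is reducible and conjugate into $SU(2)$, hence diagonalizable. It contains a nontrivial rotation about the geodesic, so it again fixes $\infty$. This proves \eqref{blow}.

{\em Step 3: matching.} Let $G$ be the secondary Gauss map of the outer solution, rotated so that it is multiplied by $e^{2\pi i\nu_\infty}$ around $|w|=\varrho$. On that circle $|G|$ is bounded above and below. On the connecting annulus, $G_\infty$ and $1/G$ have the same Schwarzian derivative and the same nontrivial multiplier. So $GG_\infty$ is a constant $\Pi_i$. By Lemma \ref{annulus},
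\[ C^{-1}\eps_i\le|\Pi_i|\le C\eps_i^{1/2}, \]
with $C$ independent of $(\eps,\delta)$. The whole monodromy is unitary provided that
\begin{equation}\label{match}
\Lambda_{\infty,i}\,|\Pi_i|=1\qquad\text{for all }i\in J .
\end{equation}

Given a small $\eps^+$, use \eqref{blow} to choose $\delta\in(0,\eps^+)$ so that the left side of \eqref{match} exceeds $1$ whenever $\eps_i=\eps^+$. For this $\delta$ the functions $\Lambda_{\infty,i}$ are bounded on $[0,\eps^+]^J$. So there is an $\eps^-\in(0,\eps^+)$ such that the left side is less than $1$ whenever $\eps_i=\eps^-$. The Poincar\'e--Miranda theorem gives a solution of \eqref{match} in $[\eps^-,\eps^+]^J$. Letting $\eps^+\to0$, we obtain surfaces $M^{(l)}$. By section 3 they are complete and have the stated ends.

{\em Step 4: the index.} The metrics of the $M^{(l)}$ converge smoothly to that of $M_\tau$ on compact subsets of $M_\tau$. So for large $l$ there is a negative subspace of dimension $\Ind(M_\tau)$ supported away from the regions $P$.

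For $k=0,1$, the function $G_k^{1/\nu_k}$ is a coordinate on a fixed disc about $\zeta=k$, and its image contains a fixed disc about $0$. The metric $d\bar s^2$ is induced there by $\Lambda_kG_k$, and $\Lambda_k\to\infty$. So for any fixed $L$, this disc contains a copy of $Z(\nu_k,L)$ when $l$ is large. As in section 7, it therefore supports a function on which $I$ is negative. These $2|J|$ discs are disjoint, and the proposition follows.
\end{proof}

\begin{theorem}\label{sharp}
Let $\gamma\ge0$ be any genus.
\begin{enumerate}
\item[(i)] For every even $n\ge\gamma+2$ and every $\eta>0$, there is a complete CMC-1 surface $M$ of genus $\gamma$ with $2n$ embedded ends such that
\[ \Ind(M)=4n+3\gamma-3>\frac{T}{\pi}+1-\gamma-\eta . \]
\item[(ii)] The limits of $\Ind(M)/T$, along sequences of complete CMC-1 surfaces of genus $\gamma$ with finite $T\to\infty$, are exactly the numbers in $[1/4\pi,\,1/\pi]$.
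\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{split} to $k$ of the ends of the surface in Corollary \ref{seed}, where $0\le k\le n$. The new surfaces have $n+k$ ends, all with $\theta<1$. Their index is at least $3\gamma-3+2(n+k)$, and Theorem \ref{upper} shows that equality holds. By \eqref{GB}, their total curvature tends to $T(M_\tau)+4\pi\sum_{i\in J}(1-\mu_i)$. For small $\tau$ this is as close as we wish to $4\pi(n+\gamma-1)$. The case $k=n$ is (i).

Letting $n\to\infty$ with $k/n$ convergent, we obtain every limit in $[1/2\pi,1/\pi]$. In Theorem \ref{exact} the number $m_-$ can be any integer from $0$ to $m$, and $T$ is as close as we wish to $4\pi m$. This gives every limit in $[1/4\pi,3/4\pi]$. By Theorem \ref{main} there are no other limits.
\end{proof}

\section{Appendix: three lemmas on monodromy}

\begin{lemma}[see \cite{UY2,BPS}]\label{triangle}
Let $A_1A_2A_3=\mathrm{id}$ in $SL(2,\C)$, with $\operatorname{tr}A_k=-2\cos\pi\nu_k$ and $0<\nu_k<1$. Suppose that $\nu_1+\nu_2+\nu_3=1+\delta$, where $0\le\delta<2\min\nu_k$. If $\delta=0$, the group generated by the $A_k$ is reducible. If $\delta>0$, it is irreducible and conjugate into $SU(2)$.
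\end{lemma}

\begin{proof}
The group is reducible exactly when the number
\[ \operatorname{tr}(A_1A_2A_1^{-1}A_2^{-1})-2=16\cos\frac{\pi(1+\delta)}{2}\prod_k\cos\frac{\pi(1+\delta-2\nu_k)}{2} \]
vanishes. If $\delta>0$, there is a spherical triangle with angles $\pi\nu_k$. The rotations about its vertices lift to a triple in $SU(2)$ with product $\mathrm{id}$ and the given traces. These traces determine an irreducible triple up to conjugacy.
\end{proof}

\begin{lemma}\label{flat}
Let $\nu_1,\nu_2,\nu_3>0$ have sum $1$. Let $Q$ be the quadratic differential on the sphere whose only poles are double poles at $\zeta_1,\zeta_2,\zeta_3$, with coefficients $(1-\nu_k^2)/4$. Then $Q$ has two simple zeros. Let $g$ be a map of degree two branched at these zeros. Then the equation $S(\hat G)=S(g)+2Q$ has a solution with the following properties. Near $\zeta_k$ it is a constant plus $(\zeta-\zeta_k)^{-\nu_k}$ times a nonvanishing holomorphic function. Its monodromy group consists of affine maps and has no fixed point in $\C$.
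\end{lemma}

\begin{proof}
Choose the coordinate so that $\infty$ is neither a pole nor a zero of $Q$. Put $\alpha_k=(1-\nu_k)/2$ and $h=\prod(\zeta-\zeta_k)^{\alpha_k}$. Since $\sum\alpha_k=1$, we have $h''/h=O(\zeta^{-4})$ at infinity. Comparing double poles gives $Q=-(h''/h)\,d\zeta^2$.

The rational map $\zeta-h/h'$ has degree two and derivative $hh''/h'^2$. Each zero of $Q$ is a critical point of this map of the same order, whether or not $h'$ vanishes there. So the zeros are simple, and we may take this map as $g$.

Define $\hat G$ by $\hat G'=hh''$. Put $X=\hat G''/\hat G'=h'/h+h'''/h''$ and $Y=h''/h'$. Then $g''/g'=X-2Y$, and so
\[ S(\hat G)-S(g)=2(Y'+Y^2-XY)\,d\zeta^2=-2(h''/h)\,d\zeta^2=2Q . \]
The local form of $\hat G$ is as stated, and its monodromy is affine.

Suppose the monodromy had a fixed point in $\C$, which we may take to be $0$. Then $\hat G/h^2$ would be a rational function. It would be $O(\zeta^{-2})$ at infinity, and its only poles would be simple poles at the $\zeta_k$, with residues $\alpha_k(1-\alpha_k)/\nu_k>0$. This contradicts the residue theorem.
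\end{proof}

\begin{lemma}\label{annulus}
For each $\mu\in(1/2,1)$ there is an $\eta>0$ with the following property. Let $G$ be a locally injective multivalued meromorphic function on an annulus centered at $w=0$, which is multiplied by $e^{2\pi i\nu}$ around the annulus. Suppose that $|\nu-\mu|<\eta$ and that $|w^2S(G)/dw^2-(1-\mu^2)/2|<\eta$ everywhere. Then $G$ has no zeros or poles, and
\[ \tfrac12<\operatorname{Re}(wG'/G)\le|wG'/G|<1 . \]
\end{lemma}

\begin{proof}
Write $G=\chi_+/\chi_-$, where $\chi_\pm$ solve $2\chi''+(S(G)/dw^2)\chi=0$. They are eigenvectors of the monodromy, and the ratio of their eigenvalues is $e^{2\pi i\nu}$. Along any circle $|w|=\mathrm{const}$, the vector $(\chi,w\chi')$ satisfies a linear system in the angle. Its coefficients are within $O(\eta)$ of those of the constant system satisfied by $w^{(1\pm\mu)/2}$. The monodromy of the constant system has the distinct eigenvalues $-e^{\pm\pi i\mu}$, and $e^{2\pi i\mu}\neq e^{-2\pi i\mu}$. Hence $w\chi_\pm'/\chi_\pm=(1\pm\mu)/2+O(\eta)$ at every point, and $wG'/G=\mu+O(\eta)$.
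\end{proof}

\end{document}
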